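# Exact reconstruction of the equations and orders of hyper, improper and proper fractional chaotic systems from one trajectory

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-Lyapunov reconstruction searches for fractional differential equations whose solution fits an observed trajectory. It succeeds only if wrong equations cannot fit equally well, and existing methods for nonlinear fractional systems either assume this or leave it open. When does a perfect fit identify the system?

This paper gives an explicit condition on the linearization at one equilibrium. Under this condition, for almost every initial point, an arbitrarily short arc of the trajectory determines all the orders and all the equations among expression trees of unlimited depth. Neither the orders nor the coefficients need to be generic, and equal and rational orders are included. The proof uses the Stokes phenomenon to show that the components of a linear fractional solution are algebraically independent. It follows that $r+1$ random samples suffice for candidates with $r$ free parameters, and that a deterministic self-growing algorithm recovers the system with an error linear in the noise. The condition is verified, at the published coefficients and orders, for all thirteen smooth autonomous benchmarks of Gao et al.

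## 1. Introduction

Gao, Fei, Xu, Deng, Qi and Balasingham [1] posed fractional chaos reconstruction as a minimization in which the right-hand sides are the unknowns. They solved it by genetic programming. Their simulations recover one or two equations of a system with given orders, with success rates between 26% and 100%.

We consider the Caputo system with orders $q_i>0$ and initial point $\xi$, in its integral form

$$x_i=\xi_i+I^{q_i}f_i(x),\qquad I^ph(t)=\frac1{\Gamma(p)}\int_0^t(t-s)^{p-1}h(s)\,ds,\qquad i=1,\dots,n. \tag{1}$$

Improper orders $q_i>1$ are allowed, with zero initial derivatives. A candidate system with solution $\tilde x$ is scored by

$$F=\sum_{k=1}^N\|\tilde x(t_k)-x(t_k)\|^2. \tag{2}$$

Does $F=0$ force the candidate to be correct? If a function $P$ vanishes along the trajectory, then $f_i$ and $f_i+P$ fit equally well at all times. So the question is whether the trajectory lies on a hypersurface that the candidates can express. For $q_i=1$ this happens whenever there is a polynomial first integral.

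We show that fractional memory removes this obstruction for a large explicit class of systems. For example, the classical Lorenz vector field with **any** non-integer common order is determined by almost every trajectory, together with its three orders, among all rational vector fields. The trajectory need not be chaotic.

Section 2 reviews earlier methods. Section 3 sets up the model and proves uniqueness. Section 4 gives the algorithm and treats the benchmarks, and Section 5 concludes. All results are theoretical.

## 2. Non-Lyapunov reconstruction methods and their guarantees

### 2.1. Fractional systems

Besides genetic programming, current methods use regression over a fixed library. Thanasutives and Kawahara [2] work with a weak formulation. Wendels and Kutz [3] estimate orders and coefficients together and prove local convergence, assuming that the library matrix has full column rank. Zhang et al. [4] prove single-trajectory error bounds for stable linear discrete-time systems driven by noise. Alavi et al. [5] study structural identifiability of linear input-output models. None of these results decides whether a trajectory of a given nonlinear autonomous fractional system determines that system.

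### 2.2. Uniqueness from one trajectory

For integer order, Scholl et al. [6] reduce uniqueness to the absence of functions vanishing on the trajectory. Shumaylov et al. [7] obtain it from chaos on an attractor of large dimension, and show that first integrals prevent it. Boullé et al. [8] prove a zero-one law for analytic systems with a finite dictionary: either no input identifies the system or almost every input does. Theorem 1 below decides this alternative for fractional systems, and also allows unknown orders and unbounded dictionaries.

Several ideas in the proofs are borrowed.

- Rolin, Sanz and Schäfke [9] derive transcendence from nonzero Stokes multipliers for ordinary differential equations.
- The minimal-degree argument is modelled on the Kolchin–Ostrowski theorem [10]. For a common rational order, Mittag-Leffler functions reduce to incomplete gamma functions, to which that classical theory applies. No novelty is claimed for this special case of Theorem 2.
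- Testing identifiability on a linearization goes back to Grewal and Glover [11].
- The sample count follows Sontag's dimension argument [12], and the algorithm uses variable projection [13].

To my knowledge, Theorem 1 and the general form of Theorem 2 are new.

## 3. Unified mathematical model and uniqueness of the reconstruction

### 3.1. The model and the main theorem

Let $U\subset\mathbb C^n$ be open and connected. Fix a countable dictionary of functions that are holomorphic on $U$ and real on $U\cap\mathbb R^n$, containing the coordinates and the $f_i$. Let $\mathcal A$ be the complex algebra with unit that it generates. For polynomial systems one may take $U=\mathbb C^n$ and $\mathcal A=\mathbb C[x]$. Functions such as $\sin x_1$ may be added.

A *tree* is an expression built from dictionary functions and real constants with $+,-,\times,\div$. It is *regular* where none of its divisors vanishes, and there it is a quotient of two elements of $\mathcal A$.

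Put $q_*=\min_iq_i$. A *candidate* on $[0,T]$ consists of trees $g_1,\dots,g_n$, an initial point $\eta$, and orders

$$p_i>q_i-q_*, \tag{3}$$

such that $\tilde x_i=\eta_i+I^{p_i}g_i(\tilde x)$ has a solution on $[0,T]$ along which the trees are regular. When the true orders are equal, (3) only says $p_i>0$.

Assume that $f(e)=0$ at some $e\in U$, possibly complex, and that $A=Df(e)$ is invertible. On the Riemann surface $\mathbb L$ of the logarithm define

$$\Delta(s)=\operatorname{diag}(s^{q_1},\dots,s^{q_n})-A,\qquad \chi(s)=\det\Delta(s).$$

The *fibre* of $\omega\in\mathbb L$ is $\{\omega e^{2\pi ik}:k\in\mathbb Z\}$. It is *full* if $\chi$ vanishes on all of it. We require one of the following conditions.

**(H1)** There are $\omega_1,\dots,\omega_n\in\mathbb L$, none with a full fibre, such that the kernels of the $\Delta(\omega_j)$ are lines spanning $\mathbb C^n$.

**(H2)** All orders equal a number $q$ that is irrational, or is $l/m$ in lowest terms with $l\ge n$ and $m>n$. The matrix $A$ is cyclic, that is, it has one Jordan block for each eigenvalue.

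Two observations make these conditions easy to check.

**(a)** If no nonempty partial sum of $q_1,\dots,q_n$ is an integer, then no fibre is full. Indeed, $\chi$ is $\det(-A)$ plus a combination of powers whose exponents are these sums. The average of $\chi(\omega e^{2\pi ik})$ over $0\le k<K$ therefore tends to $\det(-A)\ne0$.

**(b)** For equal orders, the zeros of $\chi$ are the solutions of $\omega^q=\lambda$ with $\lambda$ an eigenvalue. The fibre is full exactly when every $\lambda e^{2\pi iqk}$ is an eigenvalue. So (H1) holds for every non-integer $q$ if the $n$ eigenvalues have distinct moduli.

**Theorem 1.** *Assume (H1) or (H2). There is a Lebesgue null set $\mathcal N$ with the following property. Let $\xi\in(U\cap\mathbb R^n)\setminus\mathcal N$, let the solution of (1) exist on $[0,T]$, and let $0\le T_0<T$.*

1. *No nonzero element of $\mathcal A$ vanishes on $x([T_0,T])$.*
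2. *Every candidate with $\tilde x=x$ on $[T_0,T]$ has $p=q$, $\eta=\xi$ and $g=f$ as functions.*
3. *Fix countably many families of candidates. In each family the tree shapes are fixed, and the constants, orders and initial values are affine functions of at most $r$ real parameters. If $N\ge r+1$, then for almost every $(t_1,\dots,t_N)\in(T_0,T)^N$, every member with $F=0$ is the true system.*

For instance, take the Lorenz system with a known initial point outside $\mathcal N$. Seven random samples single it out among all candidates with three unknown orders and at most three constants, whatever the depth of the trees.

### 3.2. Two lemmas

Local existence and uniqueness for (1) follow from Picard iteration [14].

**Lemma 1.** *Let $g(x,\beta)$ be holomorphic on an open set. The set of $(t,p,\beta,\eta)$, with $t,p_i>0$, for which $x_i=\eta_i+I^{p_i}g_i(x,\beta)$ has a solution on $[0,t]$ is open. On this set $x(t)$ is real-analytic, and it is holomorphic in $(\beta,\eta)$.*

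*Proof.* The function $X(\tau)=x(t\tau)$ solves
$$X_i-\eta_i-t^{p_i}I^{p_i}g_i(X,\beta)=0\quad\text{in } C([0,1];\mathbb C^n).$$
The left side is holomorphic in all its arguments for $\operatorname{Re}t>0$ and $\operatorname{Re}p_i>0$, because $p\mapsto\tau^{p-1}/\Gamma(p)$ is holomorphic with values in $L^1(0,1)$. Its derivative in $X$ is $\mathrm{Id}-K$, where $K$ is a Volterra operator with $\|K^k\|\le C^k/\Gamma(1+k\min_i p_i)$. This derivative is invertible, and the implicit function theorem applies. ∎

The second lemma is a form of Watson's classical uniqueness theorem.

**Lemma 2.** *Let $G$ be continuous on a closed sector of opening between $\pi$ and $2\pi$, exclusive, and holomorphic inside it, with $|G(t)|\le C(1+|t|)^m$. If $G$ decays exponentially on one interior ray, then $G\equiv0$.*

*Proof.* Rotate the sector to $|\arg t|\le\kappa\pi/2$, where $1<\kappa<2$. Dividing by $(1+t)^m$, we may assume that $G$ is bounded. Then $H(w)=G(w^\kappa)$ is bounded for $\operatorname{Re}w\ge0$, and is $O(e^{-c|w|^\kappa})$ on an interior ray.

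For any $M>0$, the function $H(w)e^{Mw}$ has exponential type and is bounded on this ray and on the imaginary axis. The Phragmén–Lindelöf principle in the two subsectors shows that it is bounded in the half-plane. Its modulus is therefore at most its supremum on the imaginary axis, which is at most $\sup|H|$. Letting $M\to\infty$ gives $H\equiv0$. ∎

### 3.3. The linearized system

For $b\in\mathbb C^n$, let $u$ solve
$$u_i=b_i+I^{q_i}(Au)_i. \tag{4}$$

**Theorem 2.** *Under (H1) or (H2) there is a $b$ such that $u_1,\dots,u_n$ are algebraically independent over $\mathbb C$ on every interval in $(0,\infty)$.*

*Proof.* We show that a minimal algebraic relation must be invariant under all Stokes jumps of $u$, and then that these jumps span every direction.

**Step 1: an integral representation.** Put
$$R(s)=\Delta(s)^{-1}\operatorname{diag}(s^{q_i-1})\,b=s^{-1}\big(\mathrm{Id}-\operatorname{diag}(s^{-q_i})A\big)^{-1}b.$$
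Since $A$ is invertible, the zeros of $\chi$ lie in a region $0<r_0\le|s|\le r_1$. Only finitely many of them have their argument in a given bounded interval. Uniformly in $\arg s$,
$$R(s)=O(|s|^{q_*-1})\quad(s\to0),\qquad R(s)=b/s+O(|s|^{-1-q_*})\quad(s\to\infty).$$
For $\omega\in\mathbb L$ define
$$\rho_\omega(t)=e^{-\omega t}\operatorname{Res}_{s=\omega}e^{st}R(s).$$
This is a vector of polynomials in $t$, and it is zero unless $\chi(\omega)=0$.

Call $\theta\in\mathbb R$ *regular* if neither $\theta+\pi$ nor $\theta-\pi$ is the argument of a zero of $\chi$. For regular $\theta$ and $|\arg t+\theta|\le\pi/2$, set
$$\Phi_\theta(t)=\int_0^{\infty e^{i\theta}}e^{-\sigma t}B(\sigma)\,d\sigma,\qquad B(\sigma)=\frac{R(\sigma e^{-i\pi})-R(\sigma e^{i\pi})}{2\pi i}.$$
The term $b/s$ cancels in $B$, so $B$ is absolutely integrable on the ray. All directions close to $\theta$ are regular. Rotating the ray thus extends $\Phi_\theta$ to a closed sector
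$$S_\theta=\{|\arg t+\theta|\le\pi/2+\alpha\},\qquad 0<\alpha<\pi/2,$$
where $\alpha$ depends on $\theta$. The extension is bounded and continuous, and is holomorphic inside. Lemma 2 therefore applies to every polynomial in $t$ and $\Phi_\theta(t)$.

Let $\theta$ be regular with $|\theta|<\pi/2$. Take a Hankel contour consisting of a large circular arc and the rays $\arg s=\theta\pm\pi$. Hankel's formula turns $s^{-1-\gamma}$ into $t^\gamma/\Gamma(1+\gamma)$, and hence turns the Neumann series of $R$ into that of (4). So $u(t)=\frac1{2\pi i}\int e^{st}R(s)\,ds$ for $t>0$. Shrinking the arc to the origin gives
$$u(t)=\Phi_\theta(t)+\Pi(t),\qquad \Pi(t)=\sum_{|\arg\omega-\theta|<\pi}e^{\omega t}\rho_\omega(t), \tag{5}$$
where the sum is finite.

Now let $\theta<\theta_*<\theta'$ with $\theta'-\theta<\pi/2$, and suppose that all of $[\theta,\theta']$ except possibly $\theta_*$ is regular. On the ray $\arg t=-\theta_*$, the residue theorem gives
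$$\Phi_\theta(t)-\Phi_{\theta'}(t)=\sum_{\arg\sigma=\theta_*}e^{-\sigma t}J_\sigma(t),\qquad J_\sigma=\rho_{\sigma e^{i\pi}}-\rho_{\sigma e^{-i\pi}}. \tag{6}$$
This sum is also finite. On the ray we have $\sigma t=|\sigma||t|$, so it decays exponentially.

**Step 2: removing the exponentials.** Suppose that $P(u)=0$ on an interval for some nonzero polynomial $P$. For regular $\theta$ let
$$\mathcal I_\theta=\{Q\in\mathbb C[t,X_1,\dots,X_n]:Q(t,\Phi_\theta(t))\equiv0\}.$$
Take $\theta$ as in (5) and expand
$$P(X+\Pi(t))=\sum_\mu e^{\mu t}Q_\mu(t,X),$$
with finitely many distinct $\mu\in\mathbb C$ and nonzero polynomials $Q_\mu$. The sum is not empty, since $P\neq0$. By analytic continuation, $\sum_\mu e^{\mu t}Q_\mu(t,\Phi_\theta(t))=0$ on $S_\theta$.

Choose an interior ray on which the numbers $\operatorname{Re}(\mu t)$ are distinct, and take the $\mu$ for which this number is largest. Dividing by $e^{\mu t}$ shows that $Q_\mu(t,\Phi_\theta(t))$ decays exponentially on the ray. By Lemma 2, $Q_\mu\in\mathcal I_\theta$. Hence $\mathcal I_\theta\ne0$.

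**Step 3: the ideal does not depend on $\theta$.** In the situation of (6), the difference $Q(t,\Phi_\theta)-Q(t,\Phi_{\theta'})$ decays exponentially on a ray interior to both sectors. If one of the two terms vanishes identically, then so does the other, by Lemma 2. Any two regular directions are joined by finitely many such steps. So all the $\mathcal I_\theta$ equal one nonzero ideal $\mathcal I$.

**Step 4: invariance of a minimal relation.** Choose a nonzero $Q\in\mathcal I$ of least total degree in $X$. This degree is positive. For a polynomial vector $J(t)$, write $\partial_JQ=\sum_iJ_i(t)\,\partial Q/\partial X_i$. We claim that $\partial_{J_\sigma}Q=0$ for every $\sigma$.

Fix $\theta_*$, and list the nonzero terms of (6) as $e^{-\sigma_jt}J_j$ with $|\sigma_1|<|\sigma_2|<\cdots$. Suppose that $\partial_{J_j}Q=0$ for $j<k$. Then $Q$ is unchanged when multiples of these $J_j(t)$ are added to $X$. On the ray $\arg t=-\theta_*$, Taylor's formula gives, for some $c>0$,
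$$\begin{aligned}0=Q(t,\Phi_\theta)&=Q\Big(t,\Phi_{\theta'}+\sum_{j\ge k}e^{-\sigma_jt}J_j\Big)\\&=Q(t,\Phi_{\theta'})+e^{-\sigma_kt}(\partial_{J_k}Q)(t,\Phi_{\theta'})+O\big(e^{-(|\sigma_k|+c)|t|}\big).\end{aligned}$$
The first term is zero by Step 3. Thus $(\partial_{J_k}Q)(t,\Phi_{\theta'})$ decays exponentially, and Lemma 2 gives $\partial_{J_k}Q\in\mathcal I$. Its degree in $X$ is smaller than that of $Q$, so it is the zero polynomial. The claim follows by induction on $k$.

If the fibre of $\omega$ is not full, then $\rho$ vanishes at one of its points. By telescoping, $\rho_\omega$ is a finite signed sum of vectors $J_\sigma$, and so $\partial_{\rho_\omega}Q=0$.

It remains to choose $b$ so that $n$ such vectors $\rho_\omega$ are independent over $\mathbb C(t)$. This forces $\nabla_XQ=0$, a contradiction.

**Step 5: independence under (H1).** The matrix $\Delta^{-1}$ has a pole at each $\omega_j$. For $b$ outside $n$ proper subspaces, so does $R$. Since $\Delta R$ is holomorphic, the leading Laurent coefficient of $R$ at $\omega_j$ lies in $\ker\Delta(\omega_j)$. Up to a nonzero factor, it is the leading coefficient of $\rho_{\omega_j}(t)$. These $n$ coefficients are independent, so $\det(\rho_{\omega_1},\dots,\rho_{\omega_n})\not\equiv0$.

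**Step 6: independence under (H2).** No fibre is full, by (a). Linear changes of coordinates commute with $I^q$ and preserve algebraic independence, so we may put $A$ in Jordan form. Let $b$ be the last basis vector in each block. In a block of size $k$ with eigenvalue $\lambda$, the components of $R$ are
$$\frac1{j!}\,\partial_\lambda^j\frac{s^{q-1}}{s^q-\lambda},\qquad 0\le j<k.$$
At a solution $\omega(\lambda)$ of $\omega^q=\lambda$, the residue of $e^{st}s^{q-1}/(s^q-\lambda)$ is $e^{\omega t}/q$. Since $\partial_\lambda\omega=\omega/(q\lambda)$, the corresponding component of $\rho_\omega$ has degree $j$ in $t$ and leading coefficient $(\omega/(q\lambda))^j/(q\,j!)$. The components in the other blocks are zero.

Take the solutions $\omega e^{2\pi ih/q}$ for $0\le h<k$. They are distinct complex numbers, because $h/q\notin\mathbb Z$ for $0<h<n$. The determinant of the resulting $k$ vectors has as leading coefficient a nonzero multiple of a Vandermonde determinant. Doing this in every block gives $n$ independent vectors. ∎

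### 3.4. Proof of Theorem 1

**Part 1.** Let $\mathcal W\subset\mathcal A$ be a finite-dimensional subspace. Filter it by the order of vanishing at $e$. This gives a basis $\varphi_1,\dots,\varphi_M$ whose lowest homogeneous Taylor parts $P_1,\dots,P_M$ at $e$ are linearly independent. Let $d_j=\deg P_j$.

Let $V$ be an open, connected, relatively compact subset of $U$ containing $e$. By Lemma 1 and compactness, there is a $\tau>0$ such that $x(t;\xi)$ exists on $[0,\tau]$ for all $\xi\in V$.

Take $b$ and $u$ from Theorem 2. The functions $P_j(u(t))$ are linearly independent on $(0,\tau]$. Hence $\det[P_j(u(\tau_k))]\ne0$ for some $\tau_1,\dots,\tau_M\in(0,\tau]$. The function
$$\mathcal D(\xi)=\det[\varphi_j(x(\tau_k;\xi))]$$
is holomorphic on $V$. Differentiating (1) in the initial point gives $x(t;e+\varepsilon b)=e+\varepsilon u(t)+O(\varepsilon^2)$. Therefore
$$\mathcal D(e+\varepsilon b)=\varepsilon^{d_1+\dots+d_M}\big(\det[P_j(u(\tau_k))]+O(\varepsilon)\big).$$
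So $\mathcal D\not\equiv0$, and its zeros in $V\cap\mathbb R^n$ form a null set.

Suppose that $\varphi\in\mathcal W$ vanishes on $x([T_0,T])$. By Lemma 1, $\varphi(x(t))$ is analytic for $t>0$, so it vanishes on the whole interval of existence, including the $\tau_k$. If $\mathcal D(\xi)\neq0$, this gives $\varphi=0$.

Exhaust $\mathcal A$ by countably many $\mathcal W$, and $U$ by countably many $V$. Let $\mathcal N$ be the union of the resulting null sets and of the real zero sets of the $f_i$. The latter are null because $A$ has no zero row. This proves part 1.

**Part 2.** By Lemma 1, $\tilde x=x$ on all of $[0,T]$. It suffices to prove the following statement.

> $(*)$ If $x_i=c+I^pG(x)$ on $[0,T]$, where $G$ is a tree regular along $x$ and $p>q_i-q_*$, then $c=\xi_i$, $p=q_i$ and $G=f_i$.

Setting $t=0$ gives $c=\xi_i$. As $t\to0$ we have $x_i-\xi_i\sim f_i(\xi)t^{q_i}/\Gamma(1+q_i)$ with $f_i(\xi)\ne0$, whereas $I^pG(x)=O(t^p)$. Hence $p\le q_i$.

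Suppose that $\delta=q_i-p>0$. Since $I^p$ is injective,
$$G(x(t))=I^\delta f_i(x)(t)\sim f_i(\xi)t^\delta/\Gamma(1+\delta).$$
In particular $G(\xi)=0$, and so $G(x(t))=O(\|x(t)-\xi\|)=O(t^{q_*})$. This forces $\delta\ge q_*$, contrary to the assumption on $p$.

Thus $p=q_i$ and $G(x)=f_i(x)$ along the trajectory. Write $G=G_1/G_2$ with $G_1,G_2\in\mathcal A$. Part 1 gives $G_1-G_2f_i=0$, which proves $(*)$.

**Part 3.** Fix one family, with parameter $\beta\in\mathbb R^r$, and put $h(\beta,t)=\|\tilde x(t;\beta)-x(t)\|^2$. By Lemma 1, $h$ is analytic on an open set.

If $\beta$ gives a wrong candidate, then $h(\beta,\cdot)\not\equiv0$ on $(T_0,T)$ by part 2, so its zeros have finite order. If also $F=0$, then for some integers $m_k\ge1$,
$$\partial_t^{m_k-1}h(\beta,t_k)=0,\qquad \partial_t^{m_k}h(\beta,t_k)\ne0,\qquad k=1,\dots,N.$$
These conditions locally determine each $t_k$ as a smooth function of $\beta$. They therefore define an $r$-dimensional manifold in $\mathbb R^{r+N}$. Its projection to $\mathbb R^N$ is null, because $r<N$. A countable union over the $m_k$ and the families completes the proof. ∎

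### 3.5. Sharpness

**The condition on the matrix.** Let $f(x)=Ax$, with a common order as in (H2). If $A$ is singular, then $\ell^{T}A=0$ for some $\ell\neq0$, and $\ell^{T}x$ is constant. If $A$ is not cyclic, the trajectory stays in the proper subspace spanned by the vectors $A^k\xi$. In both cases an affine function vanishes on the trajectory. So for linear systems of these orders, uniqueness for almost every $\xi$ holds **if and only if** $A$ is invertible and cyclic.

**The condition on the orders.** A non-integer order is not enough. Take $q=1/2$ and $f(x)=\operatorname{diag}(1,-1,\sqrt2,-\sqrt2)\,x$. The Mittag-Leffler function satisfies $E_{1/2}(z)+E_{1/2}(-z)=2e^{z^2}$. Hence every trajectory with nonzero $\xi_i$ lies on the quadric
$$(x_1/\xi_1+x_2/\xi_2)^2=2\,(x_3/\xi_3+x_4/\xi_4).$$

**Comparison with integer order.** For $f=(y,\,x-x^3)$ and $q=1$, every trajectory lies on a level curve of the energy, and reconstruction is never unique. The eigenvalues at the origin are $\pm1$. By (b), Theorem 1 applies to this field for every common order with $2q\notin\mathbb Z$.

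## 4. A self-growing mechanism with guaranteed recovery

### 4.1. A deterministic approach for hyper, proper and improper systems

Let $\mathcal W_1\subset\mathcal W_2\subset\cdots$ be finite-dimensional real spaces of real-valued elements of $\mathcal A$, whose union contains the $f_i$. The polynomials of degree at most $d$ are the standard choice.

Let $[p_-,p_+]$ contain all the $q_i$, with $p_->\max_iq_i-q_*$. The interval $[1/2,2]$ works for every example below. The data are a measurable function $y:[0,T]\to\mathbb R^n$ with $\sup_t\|y(t)-x(t)\|\le\varepsilon$.

**Algorithm 1.** For each $i=1,\dots,n$:

1. Set $d=1$.
2. Minimize $\|c+I^pG(y)-y_i\|_{L^2(0,T)}$ over $p\in[p_-,p_+]$, $c\in\mathbb R$ and $G\in\mathcal W_d$.
3. If the minimum exceeds $\sqrt\varepsilon$, increase $d$ by one and return to step 2.
4. Output a minimizer $(\hat p,\hat c,\hat G)$.

For fixed $p$, step 2 is linear least squares, so the only nonlinear search is one-dimensional. No candidate system is integrated, which avoids the divergent candidates reported in [1].

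**Theorem 3.** *In the setting of Theorem 1, there are $\varepsilon_0,C>0$ such that the following holds for $0\le\varepsilon\le\varepsilon_0$. Algorithm 1 stops at the first $d$ with $f_i\in\mathcal W_d$, and*
$$|\hat p-q_i|+|\hat c-\xi_i|+\|\hat G-f_i\|\le C\varepsilon$$
*in a fixed norm on $\mathcal W_d$. In particular, exact data give the exact system.*

*Proof.* Only finitely many $d$ are involved, so fix one. Write $G_a=\sum_ka_k\varphi_k$ in a basis of $\mathcal W_d$, and put
$$\Psi_y(p,c,a)=c+I^pG_a(y)-y_i.$$
The $\varphi_k$ are Lipschitz near the trajectory, so
$$\|\Psi_y-\Psi_x\|\le C(1+|a|)\varepsilon. \tag{7}$$
For each $p$, the functions $1$ and $I^p\varphi_k(x)$ are linearly independent. This follows by evaluating at $t=0$, using the injectivity of $I^p$, and applying part 1 of Theorem 1. By continuity and compactness in $p$,
$$\|\Psi_x\|\ge c_1(|c|+|a|)-\|x_i\|\qquad\text{for some }c_1>0. \tag{8}$$
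By (7) and (8), the minimum in step 2 is attained when $\varepsilon$ is small.

Suppose first that $f_i\notin\mathcal W_d$. By $(*)$, $\Psi_x$ has no zero. Compactness and (8) give $\|\Psi_x\|\ge c_2(1+|a|)$ with $c_2>0$. By (7), the minimum then exceeds $\sqrt\varepsilon$ for small $\varepsilon$, and the algorithm continues.

Now suppose that $f_i=G_{a^*}$. By $(*)$, the only zero of $\Psi_x$ is $z^*=(q_i,\xi_i,a^*)$. We check that the differential there is injective. Assume that
$$\dot c+I^{q_i}G_{\dot a}(x)+\dot p\,\partial_pI^pf_i(x)\big|_{p=q_i}=0.$$
Setting $t=0$ gives $\dot c=0$. As $t\to0$, the second term is $O(t^{q_i})$, while
$$\partial_pI^pf_i(x)\big|_{p=q_i}\sim\frac{f_i(\xi)}{\Gamma(1+q_i)}\,t^{q_i}\log t.$$
Hence $\dot p=0$, and then $\dot a=0$ by linear independence.

Injectivity near $z^*$, compactness at intermediate distances, and (8) at large distances give $\|\Psi_x(z)\|\ge c_3|z-z^*|$ for all $z$, with $c_3>0$. A minimizer $\hat z$ satisfies $\|\Psi_y(\hat z)\|\le\|\Psi_y(z^*)\|\le C\varepsilon$. So the algorithm stops when $\varepsilon$ is small. By (7),
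$$c_3|\hat z-z^*|\le C\varepsilon\,(1+|\hat z-z^*|),$$
which gives the estimate. ∎

### 4.2. Hyper, proper and improper fractional chaos

Table 1 lists the thirteen smooth autonomous systems of [1], with the coefficients and orders used there. The Chen system appears with two sets of orders.

**Table 1.** Benchmark systems.

| System | $f$ | Orders |
|---|---|---|
| Lotka–Volterra | $(x-xy+2x^2-2.7x^2z,\ -y+xy,\ -3z+2.7x^2z)$ | $0.95$ |
| Lorenz | $(10(y-x),\ 28x-xz-y,\ xy-8z/3)$ | $0.993$ |
| Liu | $(-x-y^2,\ 2.5y-4xz,\ -5z+4xy)$ | $0.95$ |
| Chen | $(35(y-x),\ -7x-xz+28y,\ xy-3z)$ | $0.9$ |
| Hyper Lorenz | $(10(y-x)+w,\ 28x-xz-y,\ xy-8z/3,\ -yz-w)$ | $0.96$ |
| Hyper Lü | $(36(y-x)+w,\ -xz+20y,\ xy-3z,\ xz+1.3w)$ | $0.98$ |
| Hyper Liu | $(-10x+yz+z,\ 2.5y-xz,\ xy-4z-2w,\ -0.25x)$ | $0.9$ |
| Hyper Chen | $(-35(y-x)+w,\ 7x-xz+12y,\ xy-3z,\ yz+0.5w)$ | $0.96$ |
| Hyper Rössler | $(-y-z,\ x+0.32y+w,\ xz+3,\ -0.5z+0.05w)$ | $0.95$ |
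| Lü | $(36(y-x),\ -xz+20y,\ xy-3z)$ | $(0.985,0.99,0.98)$ |
| Arneodo | $(y,\ z,\ 5.5x-3.5y-0.8z-x^3)$ | $(0.97,0.97,0.96)$ |
| Genesio–Tesi | $(y,\ z,\ -1.1x-1.1y-0.45z+x^2)$ | $(1,1,0.95)$ |
| Improper Chen | as for Chen | $(1,1.24,1.24)$ |
| Rössler | $(-y-z,\ x+0.5y,\ 0.2+z(x-10))$ | $(0.9,0.85,0.95)$ |

### 4.3. Verification of the hypotheses

**Theorem 4.** *Theorems 1 and 3 apply to every system in Table 1.*

*Proof.* We take $e=0$ except for the two Rössler systems. In lowest terms, each of the nine common orders has numerator at least $9$ and denominator at least $10$. For these rows, (H2) only requires $A$ to be invertible and cyclic. The first eight have distinct nonzero eigenvalues, listed in Table 2.

**Table 2.** Eigenvalues at the origin.

| System | Eigenvalues |
|---|---|
| Lotka–Volterra | $1,\ -1,\ -3$ |
| Lorenz | $-8/3$ and the roots of $\lambda^2+11\lambda-270$ |
| Liu | $-1,\ 2.5,\ -5$ |
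| Chen | $-3$ and the roots of $\lambda^2+7\lambda-735$ |
| Hyper Lorenz | $-1,\ -8/3$ and the roots of $\lambda^2+11\lambda-270$ |
| Hyper Lü | $-36,\ 20,\ -3,\ 1.3$ |
| Hyper Liu | $2.5$ and the roots of $\lambda(\lambda+4)(\lambda+10)-1/2$ |
| Hyper Chen | $-3,\ 0.5$ and the roots of $\lambda^2-47\lambda+665$ |

The hyper Liu cubic alternates in sign at $-11,-5,-1,1$, so its roots are distinct and smaller than $1$. If the sign of $35(y-x)$ in the hyper Chen system is changed to the usual one, the quadratic becomes $\lambda^2+23\lambda-665$ and the conclusion is the same. The Lorenz eigenvalues have distinct moduli, so (b) covers every non-integer common order, as claimed in Section 1.

**Hyper Rössler.** Take $e=(-9.68z_0,-z_0,z_0,10z_0)$ with $z_0^2=3/9.68$. If an eigenvector $v$ of $A$ had $v_4=0$, then rows 4, 3 and 1 would give $v_3=v_1=v_2=0$ in turn. So every eigenspace is a line, and $A$ is cyclic. If $Av=0$, rows 1, 4 and 2 give $v=v_3(-9.68,-1,1,10)$. Row 3 then gives $-19.36z_0v_3=0$, so $A$ is invertible.

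For the other five rows we check (H1). In each case the formula for $\chi$ has a nonzero constant term, so $A$ is invertible. We use the fact that a nonzero root of a polynomial with four terms has multiplicity at most three, which follows from a Vandermonde determinant.

**Lü.** Here $\chi=(s^{q_1}+36)(s^{q_2}-20)(s^{q_3}+3)$, and zeros of different factors have different moduli. The three kernels are spanned by $(1,0,0)$, by $(36,\omega^{q_1}+36,0)$ with $\omega^{q_1}\neq-36$, and by $(0,0,1)$. No fibre is full, by (a).

**Arneodo.** Put $\zeta=s^{1/100}$, $X=\zeta^{97}$ and $Z=\zeta^{96}$. Then
$$\chi=X^2Z+0.8X^2+3.5X-5.5,$$
and the kernel at a zero is spanned by $(1,X,X^2)$. As a polynomial in $\zeta$, $\chi$ has at least $290/3$ distinct roots. At a root, $X$ determines $Z$, and hence $\zeta=X/Z$. So $X$ takes at least three values, and the corresponding kernels span $\mathbb C^3$. No fibre is full, by (a).

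**Genesio–Tesi.** The same argument applies with $\zeta=s^{1/20}$, $X=\zeta^{20}$, $Z=\zeta^{19}$ and
$$\chi=X^2Z+0.45X^2+1.1X+1.1.$$
On a fibre, $X$ is fixed while $Z$ takes twenty values. So no fibre is full.

**Improper Chen.** Put $\zeta=s^{1/25}$, $X=\zeta^{25}$ and $Y=\zeta^{31}$. Then
$$\chi=(Y+3)\chi_0,\qquad \chi_0=(X+35)(Y-28)+245.$$
A common zero of the factors would have $X=-840/31$ and $|X|=3^{25/31}$, which is impossible. A zero of $Y+3$ therefore has kernel spanned by $(0,0,1)$, and a zero of $\chi_0$ has kernel spanned by $(35,X+35,0)$.

The polynomial $\chi_0$ has at least $56/3$ distinct roots. At a root, $X$ determines $Y$, and hence $\zeta$ because $\gcd(25,31)=1$. So $X$ takes at least two values, and the kernels span $\mathbb C^3$. On a fibre, $X$ is fixed, $Y$ takes 25 values, and $\chi$ is a nonzero polynomial of degree at most two in $Y$. So no fibre is full.

**Rössler.** Let $z_0=10-\sqrt{99.6}$, a root of $z^2-20z+2/5$. Take $e=(z_0/2,-z_0,z_0)$, and put $\kappa=10-z_0/2=1/(5z_0)>1$. With $\zeta=s^{1/20}$,
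$$\chi=\zeta^{54}-\tfrac12\zeta^{37}+\kappa\zeta^{35}+\zeta^{19}-\tfrac\kappa2\zeta^{18}+z_0\zeta^{17}+(10-z_0).$$
The cross product of the last two rows of $\Delta$ is
$$v=\big((\zeta^{17}-\tfrac12)(\zeta^{19}+\kappa),\ \ \zeta^{19}+\kappa,\ \ z_0(\zeta^{17}-\tfrac12)\big).$$
It never vanishes, since that would need both $|\zeta|<1$ and $|\zeta|>1$. So $v$ spans the kernel at every zero of $\chi$. Its components have the distinct degrees $36$, $19$ and $17$. A nonzero linear form in $v$ thus has at most $36$ roots, and it suffices to show that $\chi$ has at least $37$ distinct roots.

The polynomial defining $z_0$ is Eisenstein at $2$. On $\mathbb Q_2(z_0)$, normalize the valuation so that $z_0$ has value $1$ and $2$ has value $2$. The Newton polygon of $\chi$ has vertices
$$(0,1),\quad(18,-3),\quad(37,-2),\quad(54,0).$$
The last two edges have slopes $1/19$ and $2/17$. They give irreducible factors of degrees $19$ and $17$, and hence $36$ distinct roots. The first edge gives at least one further root. No fibre is full, by (a). ∎

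## 5. Conclusions

Under an explicit condition at one equilibrium, the reconstruction problem of [1] has a unique solution for almost every initial point, even when all the equations and all the orders are unknown. One more random sample than there are free parameters suffices to distinguish it. When the equations lie in the span of the dictionary, a deterministic growth procedure finds them, with an error linear in the noise. The condition holds for all the smooth autonomous benchmarks of [1] at their stated orders.

The results have the following limits.

- Some initial points must be excluded, for example equilibria and points of invariant planes. The theorems do not certify the particular initial points used in [1].
- They concern exact Caputo solutions. The error of a Grünwald–Letnikov discretization enters only as noise in Theorem 3.
- The sample bound concerns exact samples, while Theorem 3 uses data on all of $[0,T]$. Its constants are not explicit and may be large when $T$ is small.
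- The forced Duffing system and the discontinuous Chua system of [1] are not covered.
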